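# Global Convergence of Successive Continuation for Locating Connecting Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Successive continuation locates a connecting orbit of an autonomous ODE by satisfying the terminal conditions one at a time. Doedel, Friedman and Kunin proved that it converges near a nondegenerate solution. We prove convergence from arbitrary starting points under a sign condition, with no transversality assumption, provided the method may return to an earlier step. For two classes of arbitrary dimension we prove global convergence from the structure of the vector field alone. These are tridiagonal cooperative systems and traveling fronts of locally monotone reaction–diffusion systems.

**AMS(MOS) subject classification:** 34B15, 34C37, 35C07, 65H20, 65L10.

## 1 Introduction

Traveling waves of parabolic equations, and many global bifurcations of ODEs, are described by orbits that join two equilibria. To compute one is to find $(u,\lambda)$ with

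$$u'=f(u,\lambda),\qquad u(t)\in\mathbb R^n,\quad \lambda\in\mathbb R^{n_\lambda}, \tag{1.1a}$$

$$u(-\infty)=u_0,\qquad u(+\infty)=u_1. \tag{1.1b}$$

One usually replaces (1.1) by a boundary value problem on a finite interval. The resulting error is well understood [2], but Newton's method needs a good first guess. The successive continuation method of Doedel, Friedman and Monteiro [9] and Doedel, Friedman and Kunin [8] is meant to supply one. It has three phases:

(I) *Integration.* Follow an orbit from a point near $u_0$ for a time $T$.

(II) *Location.* Bring the $d$ terminal residuals to zero one after another, freeing one more parameter each time.

(III) *Refinement.* Increase $T$.

The method was developed further by Demmel, Dieci and Friedman [6] and is implemented in MatCont [7]. It is also used for connections to cycles [10] and in constrained optimization [16].

The convergence theorem of [8] is local. It assumes that a solution exists and that $d$ nested Jacobians are invertible there. It then gives an unspecified neighborhood from which phase (II) reaches that solution. The same paper observes that a solution need not be reachable from far away. It indicates a result for the discretized problem under Smale's boundary conditions [13], and leaves the global analysis open. We know of no later global theorem for this method of locating connecting orbits.

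In this paper we prove three such theorems.

* **Theorem 1** applies to general vector fields. Under a sign condition on the faces of a box of any size, every starting point in the box is joined to a solution along the continuation curves. Neither existence nor transversality is assumed. The theorem of [8] is a special case. The path may have to return to earlier steps, and an example shows that this cannot be avoided.
* **Theorem 2** treats tridiagonal cooperative systems. No sign condition and no return is needed. For every $T$ and every starting point, the method reaches the unique solution of the finite problem in $d$ arcs.
* **Theorem 3** treats locally monotone bistable reaction–diffusion systems with any number of components. For almost every choice of starting data, a version of the method with free $T$ leads to an exact front and its speed. No approximation to either is required.

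Several ideas are borrowed. Returning to an earlier step is the device of the constructive proof of Sperner's lemma [4] and of variable dimension algorithms [14]. Daskalakis, Golowich, Skoulakis and Zampetakis [5] gave a smooth version for variational inequalities on a cube, started at a vertex and under regularity assumptions. Theorem 1(ii) adapts this device, with the probability-one argument of [3]. Theorem 2 rests on the sign-change theory of [11, 12, 19]. The existence of locally monotone fronts is due to Volpert, Volpert and Volpert [20], who used a degree argument and the fact that monotone solutions stay strictly monotone. We use that fact too, and finite intervals with an interior phase condition as in [1]. What is new in Theorems 2 and 3 is the convergence of the algorithm.

Section 2 describes the algorithms, Section 3 contains the convergence theory, Section 4 gives examples, and Section 5 discusses limitations.

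## 2 Description of the algorithm

Let $u_0,u_1$ be hyperbolic. Let $S_0$ be the unstable eigenspace at $u_0$, of dimension $n_0$, and $S_1$ the stable eigenspace at $u_1$, of dimension $n_1$. As in [8], assume
$$d:=n-n_1=n_0-1+n_\lambda\ge1 .$$
Inequalities between vectors are meant componentwise.

**Approximate problem.** Let $\chi(\cdot,\lambda)$ parametrize a piece of a hypersurface in $u_0+S_0$, or in the unstable manifold $W^u(u_0)$. In [8] it is a small sphere. Let $q_{1,1},\dots,q_{1,d}$ be an orthonormal basis of $S_1^\perp$. We seek $\Lambda=(\nu,\lambda)\in\mathbb R^d$ such that

$$u'=f(u,\lambda)\ \text{ on }[0,T],\qquad u(0)=\chi(\nu,\lambda), \tag{2.1}$$

$$\tau_j(\Lambda,T):=q_{1,j}\cdot(u(T)-u_1)=0,\qquad j=1,\dots,d. \tag{2.2}$$

We write $\tau(\Lambda)$ when $T$ is fixed. The orbit is eliminated only for the analysis; the curves below can be followed in the full boundary value problem.

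**Algorithm A (fixed period).** Let $\tau$ be defined near a box $B=\prod_k[a_k,b_k]$, and let $\Lambda^0$ be interior to $B$. Put

$$M_k=\{\Lambda\in B:\Lambda_j=\Lambda_j^0\text{ for }j>k\},\qquad \Gamma_k=\{\Lambda\in M_k:\tau_1=\dots=\tau_{k-1}=0\},$$

$$G_k=\{\Lambda\in\Gamma_k:(\Lambda_k-\Lambda_k^0)\,\tau_k\le0\}. \tag{2.3}$$

The $\Gamma_k$ are the curves of [8]. The inequality selects a direction on them.

**Step 0.** Start at $\Lambda^0$ and go to Step 1.

**Step $k$.** Follow $G_k$ from the end point just reached to the other end of that arc. If $\tau_k=0$ there, go to Step $k+1$, or stop if $k=d$. If $\Lambda_k=\Lambda_k^0$ there, return to Step $k-1$.

**Approximate problem for fronts.** Traveling waves $v(x+ct)$ of $V_t=DV_{xx}+g(V)$ satisfy

$$Dv''-cv'+g(v)=0,\qquad v\in\mathbb R^m,\quad D=\operatorname{diag}(D_1,\dots,D_m),\quad D_i>0. \tag{2.4}$$

Write $\mathbf 1=(1,\dots,1)$. Let $g$ be $C^2$ near $Q=[0,\mathbf 1]$, and assume:

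(M1) $\partial_jg_i(v)>0$ for $j\ne i$ whenever $v\in Q$ and $g_i(v)=0$.

(M2) $g(0)=g(\mathbf 1)=0$, and the eigenvalues of $g'(0)$ and $g'(\mathbf 1)$ have negative real parts.

Condition (M1) is the local monotonicity of [20]. It does not imply a comparison principle. A zero of $g$ is *unstable* if $g'$ has an eigenvalue with positive real part there. The system is *bistable* if all zeros in $Q$ other than $0$ and $\mathbf 1$ are unstable.

By the Perron–Frobenius theorem there is $\phi>0$ with $g'(0)\phi<0$. Fix $\delta>0$ so small that:

* $\delta\phi<\frac12\mathbf 1$, and (M1) holds on $Q'=[-\delta\phi,\mathbf 1]$;
* on $R=[-\delta\phi,\delta\phi]$, the matrix $g'(v)$ has positive off-diagonal entries and $g'(v)\phi<0$.

*Starting data* are triples $(\eta,\xi^0,c^0)$ with

$$\eta,\xi^0\in\operatorname{int}R,\qquad \eta<0<\xi^0,\qquad g(\xi^0)<0<g(\eta),\qquad c^0>0. \tag{2.5}$$

They form an open set, which contains $(-\epsilon\phi,\epsilon\phi,c^0)$ for $0<\epsilon<\delta$.

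Given $(\xi,c,T)$, put $L=1+T$. Let $v$ be the solution of (2.4) on $[-L,T]$ with

$$v(-L)=\eta,\qquad v(0)=\xi,\qquad v([-L,0])\subset R. \tag{2.6}$$

Lemma 3 below shows that (2.6) determines $v$.

**Algorithm B (free period).** The *monitor functions* are the $3m+1$ functions
$$v_i(T)-1,\qquad v_i'(T),\qquad \xi_i-\xi_i^0,\qquad c-c^0$$
of the $m+2$ unknowns $(\xi,c,T)$. Along an arc, $m+1$ of them are held at zero. Put
$$I=\{i:v_i(T)=1\},\qquad J=\{j:v_j'(T)=0\},\qquad E=\{i:\xi_i=\xi_i^0\}.$$

**Step 0.** Start at $(\xi^0,c^0,0)$.

**Step 1.** Increase $T$, holding $\xi=\xi^0$ and $c=c^0$.

**Further steps.** Stop at each *node*, where one more monitor function vanishes. The table lists two functions that may be released there. One of them has just vanished. Release the other and continue.

| Node | First release | Second release |
|---|---|---|
| $c\ge c^0$, $I\cap E=\{i\}$, $I\ne\{1,\dots,m\}$ | lower $v_i(T)$ | lower $\xi_i$ |
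| $c=c^0$, $E=\{i\}$, $I=\{1,\dots,m\}$ | lower $v_i(T)$ | lower $c$ |
| $c=c^0$, $J=\{j\}$ | raise $v_j'(T)$ | raise $c$ |
| $c>c^0$, $J=\{j,l\}$ | raise $v_j'(T)$ | raise $v_l'(T)$ |
| $c<c^0$, $E=\{i,l\}$ | lower $\xi_i$ | lower $\xi_l$ |

Thus a component about to overshoot is held at $1$, and its initial value is freed. A component about to turn back is held at zero slope, and the speed is freed.

## 3 Convergence of the algorithm

### 3.1 General vector fields

The sign of each $\tau_k$ is at our disposal. We suppose that the signs can be chosen so that the following holds.

**(S)** For each $k$, at every point of $B$ where $\tau_1=\dots=\tau_{k-1}=0$, we have $\tau_k<0$ if $\Lambda_k=a_k$, and $\tau_k>0$ if $\Lambda_k=b_k$.

This is weaker than the strict Poincaré–Miranda condition. By compactness it survives uniformly small perturbations of $\tau$. Let $\Delta_k$ be the $k$-th leading principal minor of $\partial\tau/\partial\Lambda$, with $\Delta_0=1$.

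For phase (III), write $u-u_1=y+z$ with $y$ and $z$ in the stable and unstable eigenspaces. Measure them in norms that depend continuously on $\lambda$. Call $N=\{|y|\le r,\ |z|\le r\}$ a *block* if, for each $\lambda$ occurring in $B$:

* orbits in $N$ satisfy $|y|'<0$ where $|y|=r$, and $|z|'>0$ where $|z|=r$;
* every orbit that remains in $N$ tends to $u_1$.

For adapted norms this holds for all small $r$.

**Theorem 1.** *Let $\tau$ be continuous and satisfy* (S), *and let $\Lambda^0$ be any interior point of $B$. Put $G=G_1\cup\dots\cup G_d$.*

*(i) $G$ contains a connected set that contains $\Lambda^0$ and a zero of $\tau$. If $\tau$ is real analytic, this set can be taken to be a path of finitely many analytic arcs, each lying in one $G_k$.*

*(ii) If $\tau$ is $C^2$, then for almost every small $\omega\in\mathbb R^d$, Algorithm A applied to $\tau-\omega$ is well defined. It stops after finitely many arcs at a regular solution of $\tau=\omega$.*

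*(iii) If $\tau$ is $C^1$ and no $\Delta_k$ vanishes in $B$, Algorithm A never returns. It reaches a zero in $d$ arcs, possibly degenerate, and $|\tau_k|$ decreases strictly along the $k$-th.*

*(iv) Suppose that $N$ is a block and that, for $\Lambda\in B$,*
$$|z(T)|\le r\quad\Longrightarrow\quad |y(T)|<r\ \text{ and }\ \Lambda\notin\partial B. \tag{3.1}$$
*Then the union of $G\times\{T\}$ and $\{(\Lambda,T'):T'\ge T,\ \tau(\Lambda,T')=0\}$ contains a connected set through $(\Lambda^0,T)$ on which $T'$ is unbounded. In the analytic case it can be taken to be a piecewise analytic path with $T'\to\infty$. Every limit point of $\Lambda$ in this set as $T'\to\infty$ gives an orbit tending to $u_1$. If $\chi$ takes values in $W^u(u_0)$, that orbit solves* (1.1).

Condition (3.1) is modeled on the covering relations of [21]. Both (S) and (3.1) involve only the one finite time $T$.

**Proof of Theorem 1.** First, no $G_k$ meets $\partial B$. Indeed, let $\Lambda\in G_k$ have $\Lambda_i\in\{a_i,b_i\}$. The case $i>k$ is impossible because $\Lambda^0$ is interior. If $i<k$, then $\tau_1=\dots=\tau_i=0$, against (S). If $i=k$, then (S) contradicts the inequality in (2.3).

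(i) For $s=k-1+\theta$ with $0\le\theta\le1$, define

$$H(\Lambda,s)=\big(\tau_1,\dots,\tau_{k-1},\ \theta\tau_k+(1-\theta)(\Lambda_k-\Lambda_k^0),\ \Lambda_{k+1}-\Lambda_{k+1}^0,\dots,\Lambda_d-\Lambda_d^0\big).$$

This is a continuous homotopy from $\Lambda-\Lambda^0$ at $s=0$ to $\tau$ at $s=d$. If $H(\Lambda,s)=0$ with $s\in[k-1,k]$, then $\Lambda\in G_k$. Hence the zero set $Z$ of $H$ in $B\times[0,d]$ avoids $\partial B\times[0,d]$.

We use the Leray–Schauder theorem [15] in the following form. Let $Z$ be a compact, relatively open part of the zero set of a homotopy on $0\le s\le s_1$, with nonzero total index at $s=0$. Then a component of $Z$ joins $s=0$ to $s=s_1$.

Here the only zero at $s=0$ is $\Lambda^0$, with index one. Projecting its component to $B$ gives the first claim.

If $\tau$ is analytic, $Z$ is semianalytic. Closed semianalytic sets have locally finite triangulations, with analytic open simplices, compatible with finitely many given semianalytic subsets [17]. Take one compatible with the levels $s=0,\dots,d$. An edge path from $s=0$ to $s=d$ projects to the required path.

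(ii) By the theorems of Sard and Fubini, for almost every $\omega$ and every $k$, the vector $(\omega_1,\dots,\omega_k)$ is a regular value of $(\tau_1,\dots,\tau_k)$ on the interior of each of the slices $M_{k-1},M_k,M_{k+1}$ that is defined. On $M_{k-1}$ this means that it is not attained. Take such an $\omega$, small enough to preserve (S), and rename $\tau-\omega$ as $\tau$.

Let $V_0=\{\Lambda^0\}$ and $V_k=\{\Lambda\in M_k:\tau_1=\dots=\tau_k=0\}$. These sets are finite and disjoint, and $\Gamma_k$ is a regular curve in the interior of $M_k$. At a point of $V_{k-1}$ we have $\tau_k\ne0$, and $\Lambda_k$ is a local coordinate on $\Gamma_k$. At a point of $V_k$ we have $\Lambda_k\ne\Lambda_k^0$, and $\tau_k$ is a local coordinate.

So $G_k$ is a compact one-manifold with boundary $V_{k-1}\cup V_k$. Moreover $G_k\cap G_{k+1}=V_k$, and $G_k\cap G_l=\emptyset$ for $l>k+1$. Therefore $G$ is a compact topological one-manifold with boundary $V_0\cup V_d$. Algorithm A traces the component of $\Lambda^0$, whose other end lies in $V_d$.

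(iii) Since $\Delta_{k-1}\ne0$, the set $\Gamma_k$ is locally a graph over $\Lambda_k$, and along it $d\tau_k/d\Lambda_k=\Delta_k/\Delta_{k-1}\neq0$. By (S), the graph through the starting point of Step $k$ cannot meet a face with index $i<k$. It therefore extends over $[a_k,b_k]$. By (S) again, $\tau_k$ increases along it from a negative to a positive value. The arc from $\Lambda_k^0$ to the zero of $\tau_k$ lies in $G_k$.

(iv) For $s\ge d$ put $T'=T+s-d$ and $H(\Lambda,s)=\tau(\Lambda,T')$, wherever this is defined. Add to $Z$ the zeros with $\Lambda\in B$ and $u([T,T'])\subset N$. Since $\tau=0$ means $z(T')=0$, condition (3.1) shows that this includes all zeros at $s=d$.

For a point of $Z$ with $s\ge d$, (3.1) gives $\Lambda\notin\partial B$ and $|y(T)|<r$. The block property keeps $|y|<r$ on $[T,T']$. Also $|z|<r$ there, since $z(T')=0$ and an orbit with $|z|=r$ leaves $N$ at once. Hence $Z$ is relatively open in the zero set of $H$. Its part with $s\le s_1$ is compact for every $s_1$.

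By the Leray–Schauder theorem, the component of $(\Lambda^0,0)$ reaches every level. In the analytic case its edge graph is connected, locally finite and unbounded, so it contains a path with $s\to\infty$. Finally, a limit orbit remains in $N$ for all $t\ge T$, and so tends to $u_1$. ∎

**Remark 1.** The theorem of [8] follows from (iii). Its first invertibility hypothesis says that $(\tau_1,\Lambda_2,\dots,\Lambda_d)$ are local coordinates on the set of orbits satisfying the left boundary conditions. The curves $\Gamma_k$ do not depend on the choice of first coordinate, so we may use these, centered at the solution. The remaining hypotheses say that $\Delta_k(0)\ne0$ for all $k$.

Let $A=\tau'(0)$. Where the first $k-1$ components of $A\Lambda$ vanish, elimination gives
$$(A\Lambda)_k=\frac{\Delta_k(0)}{\Delta_{k-1}(0)}\Lambda_k+\sum_{j>k}\beta_{kj}\Lambda_j .$$
After choosing signs, $A\Lambda$ satisfies (S) on $B_1=\prod_k[-\theta^k,\theta^k]$ for small $\theta$. Since $\rho^{-1}\tau(\rho\Lambda)\to A\Lambda$ uniformly on $B_1$ as $\rho\to0$, part (iii) applies on $\rho B_1$ for small $\rho$. The only zero there is the given solution.

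### 3.2 Tridiagonal cooperative systems

Let $n_\lambda=0$, so that $n_0=d+1$. Assume:

**(J)** $f\in C^2(\mathbb R^n)$, $\|f_u\|\le K$, and $f_u$ is tridiagonal with positive entries next to the diagonal.

Such matrices have real simple eigenvalues. Choose orthonormal Schur bases such that, for each $k$:

* $q_{0,1},\dots,q_{0,k}$ span the invariant subspace of the $k$ largest eigenvalues of $f_u(u_0)$;
* $q_{1,k+1},\dots,q_{1,n}$ span the invariant subspace of the $n-k$ smallest eigenvalues of $f_u(u_1)$.

In (2.1) take

$$u(0)=u_0+\epsilon_0\,q_{0,d+1}+\sum_{j=1}^d\Lambda_j\,q_{0,j}, \tag{3.2}$$

and replace $B$ by $\mathbb R^d$. Compared with [8], the sphere has become a hyperplane, and the most unstable directions are treated first.

**Theorem 2.** *Assume* (J).

*(i) For all $\epsilon_0\in\mathbb R$, $T\ge0$ and $\Lambda^0\in\mathbb R^d$, each $\Gamma_k$ is a single curve, a graph over $\Lambda_k$, which $\tau_k$ maps diffeomorphically onto $\mathbb R$. Moving in the direction of decreasing $|\tau_k|$, successive continuation reaches in $d$ arcs the unique solution $u_{\epsilon_0,T}$ of* (2.1), (2.2), (3.2).

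*(ii) The corresponding $\Lambda$ is a $C^1$ function of $T\in[0,\infty)$. Thus phase* (III) *meets no folds.*

*(iii) Suppose that* (1.1) *has a solution $\gamma$. There is a constant $C$ such that, for all small $\epsilon_0$ of the appropriate sign and all $T\ge T(\epsilon_0)$, some shift $a$ gives*
$$\max_{0\le t\le T}|u_{\epsilon_0,T}(t)-\gamma(t-a)|\le C\epsilon_0^2 .$$

Let $s^-(w)$ be the number of sign changes of a vector $w$ after its zero entries are deleted. Let $s^+(w)$ be the largest number obtainable by assigning signs to those entries. We use two classical facts about tridiagonal matrices with positive entries next to the diagonal; see also [18].

(F1) If $A(t)$ is a continuous family of such matrices and $w'=A(t)w$, then $s^-(w(t))$ is nonincreasing [19].

(F2) Number the eigenvectors of such a matrix by decreasing eigenvalue. A nonzero combination $w$ of those numbered $i,\dots,j$ satisfies $i-1\le s^-(w)\le s^+(w)\le j-1$ [12].

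The cone $\mathcal C_k=\{w:s^-(w)\le k-1\}$ is closed, and it is forward invariant by (F1). The set $\{s^+\le k-1\}$ is open. So (F2) gives

$$\operatorname{span}(q_{0,1},\dots,q_{0,k})\setminus\{0\}\subset\operatorname{int}\mathcal C_k,\qquad \operatorname{span}(q_{1,k+1},\dots,q_{1,n})\cap\mathcal C_k=\{0\}. \tag{3.3}$$

**Lemma 1.** *Put $\tau^{(k)}=(\tau_1,\dots,\tau_k)$. There is $\kappa>0$ such that, whenever $\Lambda_j=\tilde\Lambda_j$ for all $j>k$,*
$$|\tau^{(k)}(\Lambda)-\tau^{(k)}(\tilde\Lambda)|\ge\kappa e^{-KT}|\Lambda-\tilde\Lambda| .$$

**Proof of Theorem 2.** By Lemma 1, on each slice with $\Lambda_{k+1},\dots,\Lambda_d$ fixed, $\tau^{(k)}$ is injective and proper and has invertible derivative. It is therefore a diffeomorphism onto $\mathbb R^k$. The curve $\Gamma_k$ is the preimage of the $k$-th axis. The same fact for $k-1$ shows that it is a graph over $\Lambda_k$. This proves (i), and (ii) follows from the implicit function theorem.

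For (iii), let $w\ne0$ be a bounded solution of the variational equation along $\gamma$. It is tangent to $W^s(u_1)$, so its direction approaches $S_1$ as $t\to+\infty$. By (3.3), $w(t)\notin\mathcal C_d$ for large $t$, and hence for all $t$ by forward invariance.

The solution $w$ is also tangent to $W^u(u_0)$, whose tangent spaces along $\gamma$ tend to $S_0$ as $t\to-\infty$. Put $q=q_{0,d+1}$. By (3.3), every unit vector of $S_0$ orthogonal to $q$ is interior to $\mathcal C_d$. By compactness there are $\kappa_1>0$ and $t_0$, independent of $w$, with

$$|q\cdot w(t)|\ge\kappa_1|w(t)|\qquad(t\le t_0). \tag{3.4}$$

In particular, the bounded solutions are the multiples of $\gamma'$. This is a case of the transversality theorem of [11].

Choose the sign of $q$ so that $q\cdot\gamma'>0$ for $t\le t_0$, and take $\epsilon_0>0$. Integrating (3.4) shows that $e(a)=q\cdot(\gamma(-a)-u_0)$ decreases to zero as $a\to\infty$, and that $|\gamma(-a)-u_0|\le e(a)/\kappa_1$.

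Beyn's truncation theorem [2] applies when the bounded solutions of the variational equation are the multiples of $\gamma'$. It states that for all large $a,b$ the problem
$$u'=f(u),\qquad u(-a)-u_0\in S_0,\qquad u(b)-u_1\in S_1,\qquad \gamma'(0)\cdot(u(0)-\gamma(0))=0$$
has a unique solution $U_{a,b}$ in a fixed neighborhood of $\gamma$, and that

$$\max_{[-a,b]}|U_{a,b}-\gamma|\le C_0\big(|\gamma(-a)-u_0|^2+|\gamma(b)-u_1|^2\big). \tag{3.5}$$

By uniqueness, $U_{a,b}$ is continuous in $(a,b)$.

Choose $a_1<a_2$ with $e(a_1)=2\epsilon_0$ and $e(a_2)=\epsilon_0/2$. For $a\in[a_1,a_2]$, $b=T-a$ and large $T$, the right side of (3.5) is at most $C\epsilon_0^2$. This is less than $\epsilon_0/2$ for small $\epsilon_0$. By the intermediate value theorem, $q\cdot(U_{a,T-a}(-a)-u_0)=\epsilon_0$ for some such $a$. Then $U_{a,T-a}(\cdot-a)$ solves (2.1), (2.2), (3.2), and so equals $u_{\epsilon_0,T}$ by (i). ∎

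**Proof of Lemma 1.** The difference $w=u-\tilde u$ of the two orbits solves $w'=A(t)w$, with $A=\int_0^1f_u(\tilde u+\theta w)\,d\theta$. By (3.3), $w(0)\in\mathcal C_k$, so $w(T)\in\mathcal C_k$. The second part of (3.3) and compactness give
$$\sum_{j\le k}(q_{1,j}\cdot w)^2\ge\kappa^2|w|^2\qquad\text{on }\mathcal C_k.$$
Finally, $|w(T)|\ge e^{-KT}|w(0)|=e^{-KT}|\Lambda-\tilde\Lambda|$. ∎

### 3.3 Traveling fronts

**Theorem 3.** *Assume* (M1) *and* (M2). *For almost all starting data* (2.5) *the following hold.*

*(i) Algorithm B is well defined and traces an infinite path without self-intersections. Along it $T\to\infty$, the speed $c$ is bounded, and only finitely many nodes occur while $T$ is below any given value.*

*(ii) Every sequence on the path with $T\to\infty$ has a subsequence along which $c$ converges and $v$ converges in $C^2_{\rm loc}(\mathbb R)$. The limit solves* (2.4), *with $v'>0$, $v(-\infty)=0$ and $v(+\infty)=v_+$. Here $v_+\in Q$ is a nonzero zero of $g$ that is not unstable.*

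*(iii) In the bistable case $v_+=\mathbf 1$. If, in addition, the increasing front and its speed are unique up to translation, the whole path converges to them.*

Apart from the data $(\eta,\xi^0,c^0)$, nothing is perturbed, and $\eta$ leaves no error in the limit. In the bistable case the requirement $c^0>0$ is only a normalization, since $v(t)\mapsto\mathbf 1-v(-t)$ preserves the hypotheses and reverses the speed.

Let $\mathcal G$ be the set of $(\xi,c,T)$, $T\ge0$, for which $v$ exists on $[-L,T]$ and:

(a) $v'>0$ on $[-L,T)$, and $v(T)\le\mathbf 1$;

(b) $\eta<\xi\le\xi^0$, and $E\ne\emptyset$;

(c) $I\cup E=\{1,\dots,m\}$;

(d) $c>c^0$ implies $J\ne\emptyset$, and $c<c^0$ implies $I=\{1,\dots,m\}$.

**Lemma 2.** *Let $v$ be a nonconstant solution of* (2.4) *on a compact interval, with values in $Q'$ and $v'\ge0$. Then $v'>0$ in the interior. At the left end, $g_i(v)>0$ implies $v_i'>0$. At the right end, $v_i'=0$ implies $v_i''<0$, $g_i(v)>0$ and $v_i<1$.*

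**Lemma 3.** *For $\eta,\xi\in\operatorname{int}R$, $c\in\mathbb R$ and $L>0$, problem* (2.4), (2.6) *has exactly one solution on $[-L,0]$. It is a $C^2$ function of these data. If* (2.5) *holds and $\xi=\xi^0$, then $v'>0$ on $[-L,0]$.*

**Lemma 4.** *The speed $c$ is bounded on $\mathcal G$, and $\mathcal G\cap\{T\le T_1\}$ is compact for every $T_1$.*

**Lemma 5.** *Every sequence in $\mathcal G$ with $T\to\infty$ has a subsequence as in Theorem 3(ii).*

**Proof of Theorem 3.** Consider all $3m+1$ monitor functions together. Their derivative with respect to $(\eta,\xi,\xi^0,c^0)$ is invertible. Indeed, a solution $w$ of the linearized equation with $w(T)=w'(T)=0$ vanishes identically, so the variations of $\eta$ and $\xi$ vanish as well.

Apply the parametric Sard theorem to each family of at least $m+1$ monitor functions. Class $C^2$ suffices, since there are $m+2$ unknowns. For almost all starting data, any such family has independent gradients in $(\xi,c,T)$ at its common zeros with $T>0$. In particular, at most $m+2$ monitor functions vanish together. Fix such data.

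At $T=0$ we have $I=\emptyset$, so (c) gives $\xi=\xi^0$. Lemma 3 gives $J=\emptyset$, and (d) gives $c=c^0$. Thus $(\xi^0,c^0,0)$ is the only point of $\mathcal G$ with $T=0$. Near it, $\mathcal G$ is the segment of Step 1.

Now take a point of $\mathcal G$ with $T>0$. By Lemma 2,

$$I\cap J=\emptyset,\qquad\text{and hence}\qquad J\subset E. \tag{3.6}$$

Lemma 2 also gives $v_j''(T)<0$ for $j\in J$. Hence, near this point, (a) is equivalent to $v'(T)\ge0$ and $v(T)\le\mathbf 1$. So $\mathcal G$ is described locally by the signs of the monitor functions.

By (c), the number of vanishing monitor functions is
$$m+|I\cap E|+|J|+\iota,$$
where $\iota=1$ if $c=c^0$ and $\iota=0$ otherwise. By (b) and (d), this number is at least $m+1$. Where it equals $m+1$, the set $\mathcal G$ is locally the regular curve on which these functions vanish.

Where it equals $m+2$, the vanishing functions are local coordinates, and $\mathcal G$ is locally a union of coordinate half-axes. The possible values of $(|I\cap E|,|J|)$ are:

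* $(1,0)$ or $(0,1)$, if $c=c^0$;
* $(1,1)$ or $(0,2)$, if $c>c^0$;
* $(2,0)$, if $c<c^0$.

By (c), $v_i(T)$ or $\xi_i$ can be released only for $i\in I\cap E$, and by (a) and (b) only downward. By (a), $v_j'(T)$ can be released only upward. Conditions (b) and (d) add these restrictions:

* $\xi_i$ can be lowered only if $E\ne\{i\}$;
* $c$ can be raised from $c^0$ only if $J\ne\emptyset$, and lowered only if $I=\{1,\dots,m\}$;
* when $c>c^0$, the last element of $J$ cannot be released;
* when $c<c^0$, no $v_i(T)$ can be released.

In each case exactly two half-axes remain, namely those in the table of Section 2.

Hence $\mathcal G$ is a topological one-manifold whose only boundary point is the starting point. The component of that point is a half-line, and Algorithm B traces it. This component is closed and the nodes are isolated, so Lemma 4 gives (i). Lemma 5 gives (ii). For (iii), note that every limit satisfies $\max_i v_i(0)/\xi_i^0=1$, which fixes the translate of an increasing front. ∎

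**Proof of Lemma 2.** Put $p=v'$. Then
$$D_ip_i''-cp_i'+(\partial_ig_i)\,p_i=-\sum_{j\ne i}(\partial_jg_i)\,p_j .$$
Suppose that $p_i=p_i'=0$ at some point. Then $g_i(v)=0$ there, so by (M1) the right side is nonpositive nearby. Since $p_i\ge0$, the strong maximum principle, or Hopf's lemma at an end point, gives $p_i\equiv0$ nearby. The right side then vanishes, so $p\equiv0$ nearby and $v$ is constant. This is a contradiction.

Thus every zero of $p_i$ is simple, and none is interior. At a zero, $D_ip_i'=-g_i(v)$. This must be positive at the left end and negative at the right end.

It remains to show that $g_i(v)\le0$ when $v\in Q'$ and $v_i=1$. If $v\ne\mathbf 1$, put $h(\theta)=g_i(v+\theta(\mathbf 1-v))$. By (M1), $h'>0$ at every zero of $h$. Since $h(1)=0$, it follows that $h<0$ on $[0,1)$. ∎

**Proof of Lemma 3.** Let $A(t)$ be an average of matrices $g'(v)$ with $v\in R$. If $Dw''-cw'+Aw\le0$ and $w\ge0$ at both ends, then $w\ge0$. Otherwise consider a negative minimum of $w_i(t)/\phi_i$ over $i$ and $t$. There $w_i'=0$, $w_i''\ge0$ and $(Aw)_i>0$, a contradiction.

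This principle gives uniqueness, comparison with constant sub- and supersolutions, and invertibility of the linearized Dirichlet problem. For $\theta<\delta$ close to $\delta$, the constants $-\theta\phi$ and $\theta\phi$ are a subsolution and a supersolution. Monotone iteration gives a solution between them. The implicit function theorem gives smoothness.

If (2.5) holds and $\xi=\xi^0$, comparison gives $\eta\le v\le\xi^0$. Hence $v'\ge0$ at both ends. The principle, applied to $w=v'$, gives $v'\ge0$ throughout. Lemma 2 makes the inequality strict, including at the ends. ∎

**Proof of Lemma 4.** Let $K_1$ bound all $|g_j|$ on $Q'$, and put $p=v'$.

*Upper bound.* Let $c>c^0$ and $j\in J$. By (3.6), $\xi_j=\xi_j^0$. On $[-L,0]$ the orbit lies in $[\eta,\xi^0]$. On the face $v_j=\xi_j^0$ of this box, $g_j\le g_j(\xi^0)<0$. So there is a small $\beta>0$, depending only on the starting data, such that $g_j\le-\beta$ while $v_j$ crosses $[\xi_j^0-\beta,\xi_j^0]$.

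During that crossing, $D_jp_j'=cp_j-g_j\ge\beta$. Multiplying by $p_j$ and integrating gives
$$p_j(0)\ge p_*:=\beta\sqrt{2/\max_iD_i}.$$
If $cp_*>K_1$, then $p_j$ increases on $[0,T]$, which contradicts $p_j(T)=0$.

*Lower bound.* Let $c<0$, so that $v(T)=\mathbf 1$. By (M1), (M2) and the Perron–Frobenius theorem, there is $\zeta$ with $\xi^0<\zeta<\mathbf 1$ and $g(\zeta)>0$, such that $g'$ has positive off-diagonal entries on $[\zeta,\mathbf 1]$. Let $t_1>0$ be the first time at which $v\ge\zeta$, and choose $j$ with $v_j(t_1)=\zeta_j$.

After decreasing $\beta$, and $p_*$ with it, we have $g_j\ge\beta$ while $v_j$ crosses $[\zeta_j,\zeta_j+\beta]$. There $D_jp_j'\le-\beta$, and so $p_j(t_1)\ge p_*$.

Suppose $|c|p_*\ge2K_1$. Then $D_jp_j'\le-|c|p_j/2$ wherever $p_j\ge p_*$. Hence
$$p_j(t)\ge p_*e^{|c|(t_1-t)/(2D_j)}\qquad(-L\le t\le t_1).$$
The integral of $p_j$ over $[t_1-1,t_1]$ is less than $2$. This bounds $|c|$.

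*Compactness.* Since $v$ and $c$ are bounded and the interval has length at least one, (2.4) gives uniform $C^3$ bounds. A sequence in $\mathcal G$ with bounded $T$ therefore has a convergent subsequence. The limit has $v'\ge0$. It is nonconstant, since $v_i(0)=\xi_i^0>\eta_i$ for some $i$. Lemma 2 gives (a), and hence $\xi>\eta$. The other conditions are closed. ∎

**Proof of Lemma 5.** Denote the sequence by $(v^k,c^k,T^k)$. By the bounds just obtained, we may assume that $c^k\to c$ and $v^k\to v$ in $C^2_{\rm loc}(\mathbb R)$. The limit is a bounded nondecreasing solution. So $v'$ and $v''$ tend to zero at $\pm\infty$, and $v(\pm\infty)$ are zeros of $g$.

We have $v(-\infty)\in R$. The only zero of $g$ in $R$ is $0$, because an average $A$ of the matrices $g'$ on $R$ has positive off-diagonal entries and $A\phi<0$, and is therefore invertible. Since $v_i(0)=\xi_i^0>0$ for some $i$, the solution is nonconstant. Lemma 2 gives $v'>0$.

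Suppose that $v_+=v(+\infty)$ is unstable. Then $v_+\ne\mathbf 1$. By (M1) and the Perron–Frobenius theorem, there are $\psi>0$ and $\mu>0$ with $\psi^Tg'(v_+)=\mu\psi^T$. Hence there is $\rho\in(0,\max_i(1-v_{+,i}))$ such that, for $0<|x-v_+|_\infty\le\rho$,

$$\psi\cdot g(x)>0\ \text{ if }x\ge v_+,\qquad \psi\cdot g(x)<0\ \text{ if }x\le v_+. \tag{3.7}$$

Multiply (2.4) by $\psi$ and integrate over $[t,\infty)$, with $t$ large:
$$-\psi\cdot Dv'(t)-c\,\psi\cdot(v_+-v(t))=-\int_t^\infty\psi\cdot g(v)>0 .$$
This forces $c<0$. Thus $c^k<c^0$ for large $k$, and (d) gives $v^k(T^k)=\mathbf 1$.

Let $t_k$ be the first time at which $\max_i(v_i^k-v_{+,i})=\rho$. Then $t_k\to\infty$, since $v<v_+$. A subsequence of $v^k(\cdot+t_k)$ converges locally on $(-\infty,0]$ to a nondecreasing solution $\tilde v$ with speed $c$. By monotonicity,
$$v_+\le\tilde v\le v_++\rho\mathbf 1,\qquad \tilde v(0)\ne v_+ .$$
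The limit $\tilde v(-\infty)$ is a zero of $g$, so it equals $v_+$ by (3.7). Integrating once more,
$$\psi\cdot D\tilde v'(0)-c\,\psi\cdot(\tilde v(0)-v_+)=-\int_{-\infty}^0\psi\cdot g(\tilde v)<0 .$$
The left side is positive because $c<0$. This contradiction completes the proof. ∎

## 4 Examples

### 4.1 Example 1: A connecting orbit that requires a return

Consider

$$x'=x(1-x),\qquad z'=(2x-1)z+x^2(1-x)^2P(\lambda),\qquad z,\lambda\in\mathbb R^3, \tag{4.1}$$

with $u_0=(0,0)$ and $u_1=(1,0)$. Here $n_0=n_1=1$ and $d=3$. Since $(x(1-x)z)'=x^3(1-x)^3P$, a connecting orbit exists exactly when $P(\lambda)=0$. With $u(0)=(\epsilon_0,0)$ and $0<\epsilon_0<1$, the residual $\tau=z(T)$ is a positive multiple of $P(\lambda)$. Take

$$P_1=\lambda_1^3-4\lambda_1+(\lambda_1-2)\lambda_2^2+(\lambda_1+2)\lambda_3^2,\qquad P_2=\lambda_2,\qquad P_3=\lambda_3-2 .$$

Condition (S) holds on $[-3,3]^3$. The only zero is $(-2,0,2)$, and the hypotheses of [8] hold there. Start at $\Lambda^0=(0,2,0)$.

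**Step 1.** On $\Gamma_1$ we have $P_1=\lambda_1^3-8$, whose only zero is at $(2,2,0)$.

**Step 2.** In the plane $\lambda_3=0$, the set $\Gamma_2$ consists of the line $\lambda_1=2$ and the circle $(\lambda_1+1)^2+\lambda_2^2=1$. The line leads to $(2,0,0)$.

**Step 3.** In the plane $\lambda_2=0$, the set $\Gamma_3$ consists of the line $\lambda_1=-2$ and the circle $(\lambda_1-1)^2+\lambda_3^2=1$. We are on the circle, where $P_3\le-1$.

So no choice of directions or of zeros lets the forward method succeed. Algorithm A follows the half circle $\lambda_3\ge0$ to $(0,0,0)$ and returns to Step 2. It follows the other circle to $(-2,0,0)$, and Step 3 then reaches $(-2,0,2)$. All intersections are transverse, so both the failure and the success persist under $C^1$-small changes of $P$.

With $P_k=\lambda_k^3$ instead, the hypotheses of [8] fail at the solution, while Theorem 1(i) still applies.

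### 4.2 Example 2: A discretized reaction–diffusion equation

Consider
$$u_i'=\alpha(u_{i+1}-2u_i+u_{i-1})+h_i(u_i),\qquad \alpha>0,$$
with Dirichlet or Neumann end conditions and $h_i\in C^2$. It satisfies (J) if the $h_i'$ are bounded, which can be arranged by modifying $h_i$ outside an interval containing the orbits of interest. Theorem 2 applies on every grid, to every pair of hyperbolic equilibria with unstable dimensions $d+1$ and $d$.

### 4.3 Example 3: Fronts with many components

Let $0<a<1$, $b(s)=s(1-s)(s-a)$ and $\alpha\ge1/(3m)$. For arbitrary positive $C^2$ functions $h_i$, put

$$g_i(v)=h_i(v)\Big(b(v_i)+\alpha\sum_{j=1}^m(v_j-v_i)\Big).$$

Condition (M1) holds, although the system need not be cooperative. Since $b'<1/3$, comparing the largest and smallest components shows that the zeros in $Q$ are $0$, $a\mathbf 1$ and $\mathbf 1$. At a zero $s\mathbf 1$, every component of $g'(s\mathbf 1)\mathbf 1$ has the sign of $b'(s)$. The system therefore satisfies (M2) and is bistable. Theorem 3 applies for every $m$ and every $D$, to a first-order system of dimension $2m$.

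## 5 Discussion

The closeness and invertibility assumptions of the local theory can be replaced by the sign condition (S), at the price of allowing returns. For a given ordering of the equations, nonzero degree is not enough. The map $\tau=(\Lambda_2,-\Lambda_1)$ has degree one, but Step 1 finds no zero unless $\Lambda_2^0=0$.

For the systems of Theorems 2 and 3, no condition on the residuals has to be checked. In Theorem 2, the invariant cones make all the nested Jacobians of [8] invertible everywhere. In Theorem 3, the algorithm keeps the orbit monotone, and this supplies the a priori bounds. For that purpose its terminal conditions are of Dirichlet and Neumann type rather than projections, and the order of the equations is chosen adaptively.

Like the theorem of [8], all three results concern exact path following, and no numerical experiments are reported. We have no bound on the number of arcs in Theorems 1(ii) and 3, and no rate of convergence in Theorem 3. Systems with neither a sign condition nor a monotone structure, such as the FitzHugh–Nagumo example of [8], remain outside the theory unless (S) is verified for them separately.
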